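\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Cloaking via anomalous localized resonance by several devices: the cloaking region, cooperation, and combat}
\author{Claude}
\date{Autonomous unpublished manuscript}

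\begin{document}

\maketitle

\begin{abstract}
We study an arbitrary finite system of cloaking devices made of negative index materials in the two dimensional quasistatic regime. No symmetry is assumed, and the devices may interact strongly. We prove that the system has a resonance exponent $\Phi$: a dipole at $x$ dissipates the power $\delta^{-2\Phi(x)+o(1)}$ as the loss $\delta$ goes to $0$. An arbitrary small object at $x$ is cloaked if $\Phi(x)>0$, and it is seen as if the devices were absent if $\Phi(x)<0$. The exponent is given by an extremal problem for subharmonic families of filtrations. For cylindrical superlenses, this answers the question of cooperation and combat raised by McPhedran, Nicorovici, Botten, and Milton and by Nguyen. The cloaking region never exceeds the union of the individual cloaking disks. Identical lenses keep their full strength if and only if these disks are disjoint. For an overlapping pair, the region is given by a thin obstacle problem. Finally, a third lens can restore a cloak which a second one has damaged.

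\medskip
\noindent{\bf Key words:} cloaking, anomalous localized resonance, complementary media, interacting superlenses, subharmonic functions, obstacle problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Negative index materials, whose study goes back to Veselago \cite{Veselago}, lead to equations with sign changing coefficients. When the loss vanishes, the fields may diverge in one region and converge in another. This anomalous localized resonance (ALR) was found by Nicorovici, McPhedran, and Milton \cite{NMM} for an annulus of coefficient $-1$, the cylindrical superlens. Milton and Nicorovici \cite{MN} showed that such a lens cloaks polarizable dipoles lying in an explicit disk around it.

\medskip
Cloaking a source via ALR was then analyzed by Ammari et al.\ \cite{ACKLM}, by Kohn et al.\ \cite{KLSW}, and, for doubly complementary media of general shape, by Nguyen \cite{Ng-CALR}. Exact critical regions were computed for concentric disks \cite{MN,ACKLM}, radial folded geometries \cite{Folded}, confocal ellipses \cite{CKKL}, and a family of deformed annuli \cite{Alex}. Cloaking an object is harder, since the object reacts to the resonant field. Bruno and Lintner \cite{BL} studied it numerically, and Bouchitt\'e and Schweizer \cite{BS} treated objects which shrink with the loss. Nguyen \cite{Ng-O} proved that an arbitrary object of small but fixed size next to the shell is cloaked, and he extended this to Maxwell's equations in \cite{Ng-M}. A review is given in \cite{MM}.

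\medskip
These results concern a single device. McPhedran, Nicorovici, Botten, and Milton \cite{Ross} asked whether several devices cooperate or fight. Their computations indicate that lenses whose cloaking disks touch add up their effects, whereas lenses whose cloaking disks overlap hinder each other. The closing remark of \cite{Ng-O} poses this question as an open problem, and we know of no rigorous result on it. The theorems on objects do not apply, because each lens is, for the others, an object whose response is unbounded as the loss goes to $0$.

\medskip
In this paper, we determine the cloaking region of {\bf any finite system} of such devices in the two dimensional quasistatic regime.

\begin{notation}
We identify $\mR^2$ with $\mC$ and write $\partial$, $\bar\partial$ for the complex derivatives. The open disk of center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. Throughout, $0<\delta<1$ and $C$ is independent of $\delta$. Solutions in the plane have square integrable gradients away from their prescribed singularities. They exist and are unique up to constants by the Lax--Milgram theorem.
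\end{notation}

Consider $m$ lenses with centers $c_j$ and radii $0<r_{1,j}<r_{2,j}$. Set $r_{3,j}=r_{2,j}^2/r_{1,j}$ and
$$
S_j=B(c_j,r_{2,j}),\qquad K_j=B\big(c_j,\sqrt{r_{2,j}r_{3,j}}\big),\qquad T_j=B(c_j,r_{3,j}).
$$
We only assume that the closed disks $\overline{S_j}$ are disjoint. Let $\Omega_0=\mC\setminus\bigcup_j\overline{S_j}$, let $T=\bigcup_j\overline{T_j}$, and let $\Omega_-$ be the union of the shells $\{r_{1,j}<|z-c_j|<r_{2,j}\}$. The medium is $s_\delta A$, where $A=I$ and
\begin{equation}\label{def-s}
s_\delta=-1-i\delta\ \mbox{ in }\Omega_-,\qquad s_\delta=1\ \mbox{ elsewhere}.
\end{equation}
For $x\in\Omega_0$, let $u$ be the field of a unit dipole at $x$. That is, $\dive(s_\delta A\nabla u)=0$ away from $x$, and $u-\operatorname{Re}\frac{\beta}{z-x}$ is harmonic near $x$, with $|\beta|=1$. The dissipated power is
$$
P_\delta(x)=\delta\int_{\Omega_-}A\nabla u\cdot\nabla\bar u .
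$$
Our first result says that a single function governs both sources and objects.

\begin{theorem}\label{thm1}
There is a continuous subharmonic function $\Phi:\Omega_0\to[-\frac12,\frac12]$, given by \eqref{def-Phi} below, with the following properties.
\begin{enumerate}
\item[i)] For every $x\in\Omega_0$,
$$
\lim_{\delta\to0}\frac{\ln\big(P_\delta(x)+\delta\big)}{|\ln\delta|}=2\Phi(x).
$$
\item[ii)] Let $x_1,\dots,x_n$ be distinct points of $\Omega_0$, let $0<\gamma<\min_i|\Phi(x_i)|$, and let $B_R$ contain $T$ and the $x_i$. There exists $r_0>0$ such that the following holds for every real symmetric uniformly elliptic matrix-valued function $a_c$ on $\cC=\bigcup_iB(x_i,r_0)$. Set
$$
A_c=\begin{cases}a_c&\mbox{in }\cC,\\ A&\mbox{elsewhere},\end{cases}
\qquad
\hat A=\begin{cases}a_c&\mbox{in the disks }B(x_i,r_0)\mbox{ with }\Phi(x_i)<0,\\ I&\mbox{elsewhere}.\end{cases}
$$
Let $f\in L^2(\mR^2)$ have zero mean and support in $B_{R_0}\setminus B_R$. Then the solutions of $\dive(s_\delta A_c\nabla u_\delta)=f$ and $\dive(\hat A\nabla\hat u)=f$ satisfy, with $C$ independent of $f$ and $\delta$,
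\begin{equation}\label{main-est}
\|\nabla u_\delta-\nabla\hat u\|_{L^2(\mR^2\setminus B_R)}\le C\delta^{2\gamma}\|f\|_{L^2}.
\end{equation}
\end{enumerate}
\end{theorem}

An outside observer thus sees neither the lenses nor the objects in $\{\Phi>0\}$, and sees the objects in $\{\Phi<0\}$ without distortion. We call $\{\Phi>0\}$ the {\it cloaking region}. The radius $r_0$ depends on neither the objects nor the loss. Theorem~\ref{thm1} is a special case of Theorem~\ref{thm3} in Section~\ref{sect-general}, which allows devices of arbitrary shapes, possibly nested.

\medskip
The exponent of the $j$-th lens alone is
$$
\Phi_j(z)=\max\Big\{-\frac12,\ \frac12-\frac{\ln(|z-c_j|/r_{2,j})}{\ln(r_{3,j}/r_{2,j})}\Big\}\qquad(z\notin S_j).
$$
It is positive exactly in the Milton--Nicorovici disk $K_j$. Our second result describes how lenses interact.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[i)] We always have $\Phi\le\max_j\Phi_j$. Equality holds throughout $\Omega_0$ if, for all $j\ne k$, we have $\Phi_j+\Phi_k\le0$ at some point of $[c_j,c_k]\setminus(S_j\cup S_k)$. This is the case if the disks $K_j$ are disjoint.
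\item[ii)] If the lenses are identical, then $\Phi\equiv\max_j\Phi_j$ if and only if the disks $K_j$ are pairwise disjoint.
\item[iii)] Consider two identical lenses with $K_1\cap K_2\ne\emptyset$, and let $L$ be the perpendicular bisector of $[c_1,c_2]$. Let $\varphi_j$ be the largest subharmonic function in $\mC\setminus\overline{S_j}$ such that $\varphi_j\le\Phi_j$ everywhere and $\varphi_j\le0$ on $L$. Then
$$
\Phi=\max\{\varphi_1,\varphi_2\}.
$$
In particular, $\Phi\le0$ on $L$, and $\Phi<\max\{\Phi_1,\Phi_2\}$ throughout $\Omega_0\cap(T_1\cup T_2)$.
\item[iv)] There are three lenses and a point $x\notin K_2\cup T_3$ such that $\Phi(x)>0$ for the first lens alone, $\Phi(x)<0$ for the first two, and $\Phi(x)>0$ for all three.
\end{enumerate}
\end{theorem}

Parts i) and ii) confirm the observations of \cite{Ross}. Part iii) shows that the combat is not local. However small the overlap is, both cloaking disks recede everywhere, even on their far sides. A lens which is itself invisible can therefore expose an object hidden by another one. Part iv) exhibits cooperation: the third lens hides the second from the first.

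\medskip
Our analysis starts from the reflecting and removing localized singularity techniques of Nguyen \cite{Ng-Complementary,Ng-Cloaking}. After reflection, the field becomes a vector of harmonic functions. When the devices interact, its components can cancel, and three spheres inequalities for each component no longer give the right exponents. We therefore record the growth of all linear combinations of the components, which gives a filtration at each point. The main tools are a maximum principle for such filtrations (Lemma~\ref{lem-max}) and a self-duality provided by the equation (Lemmas~\ref{lem-pair} and \ref{lem-ext}).

Some ingredients have relatives elsewhere. A maximum principle for Hermitian metrics is proved by Lempert \cite{Lempert}. Ultrafilter limits of rescaled Hermitian metrics appear in the work of Katzarkov et al.\ \cite{KNPS} on harmonic maps to buildings. The use of determinants in Lemma~\ref{lem-max} is in the spirit of arguments on the semistability of tensor products, see e.g.\ \cite{BC}.

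\medskip
Section~\ref{sect-general} introduces folded media and contains the statement and the proof of Theorem~\ref{thm3}. Theorems~\ref{thm1} and \ref{thm2} are derived in Section~\ref{sect-lenses}.

\section{The cloaking region of a folded medium}\label{sect-general}

Let $\Gamma$ be a finite union of disjoint smooth Jordan curves. Let $\Omega_v$ be the components of $\mC\setminus\Gamma$, with $\Omega_0$ the unbounded one. Define signs $\sigma_v=\pm1$ by $\sigma_0=1$ and the rule that the sign changes across each curve. Let $\Omega_-$ be the union of the negative components, and define $s_\delta$ by \eqref{def-s}. The following notion is modeled on \cite{Folded,Ng-CALR}.

\begin{definition}
The medium $s_\delta A$ is {\it folded} if there is a continuous map $F:\mC\to\mC$, equal to the identity in $\Omega_0$, such that for every $v$ the restriction of $F$ to $\overline{\Omega_v}$ is a smooth diffeomorphism onto its image, $\sigma_v\det\nabla F>0$ in $\overline{\Omega_v}$, and
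$$
A=|\det\nabla F|\,(\nabla F)^{-1}(\nabla F)^{-T}\quad\mbox{in }\Omega_v.
$$
\end{definition}

A smooth planar doubly complementary device in the sense of \cite{Ng-CALR,Ng-O} which looks like the homogeneous medium is folded. One takes for $F$ the first reflection in the shell and the composition of the two reflections in the core. Any finite number of such devices with disjoint bodies again form a folded medium.

We call $D_v=F(\Omega_v)$ the {\it sheets}, and we set $T=\bigcup_{v\neq0}\overline{D_v}$. Each curve of $\Gamma$ gives a {\it fold} $\Sigma$, its image under $F$. It bounds a positive sheet $D_{\Sigma^+}$ and a negative sheet $D_{\Sigma^-}$, and these lie on the same side of it. Different folds may cross. Set $V(z)=\{v;\ z\in D_v\}$. Since the sheets end in pairs of opposite signs, $\sum_{v\in V(z)}\sigma_v=1$ for every $z$.

Let $(e_v)$ be the canonical basis, write $\ell\cdot\xi=\sum\ell_v\xi_v$, and define
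$$
E_z=\Big\{\ell\in\mC^{V(z)};\ \sum_v\ell_v=0\Big\},\qquad e_\Sigma=e_{\Sigma^+}-e_{\Sigma^-},\qquad \tau_z=\sum_{v\in V(z)}\sigma_ve_v .
$$
Then $E_{z_0}\subset E_z$ for $z$ near $z_0$, and $E_z=0$ outside $T$. For $x\in\Omega_0$, set $\rho_x=e_0-\tau_x\in E_x$.

A {\it filtration} on a finite dimensional complex space $E$ is a map $\mu:E\to[-\infty,\infty)$ with $\mu(0)=-\infty$ and $\mu(a\ell+a'\ell')\le\max\{\mu(\ell),\mu(\ell')\}$ for $a,a'\in\mC$. Its sublevel sets form a flag. Hence it has an {\it adapted} basis $(\ell_i)$, that is, one for which $\mu(\sum a_i\ell_i)=\max_{a_i\ne0}\mu(\ell_i)$. It induces a filtration on $\ext^kE$, for which the products $\ell_{i_1}\wedge\dots\wedge\ell_{i_k}$ form an adapted basis with values $\mu(\ell_{i_1})+\dots+\mu(\ell_{i_k})$.

\begin{definition}\label{def-adm}
A family $(\mu_z)_{z\in\mC}$ of filtrations on the spaces $E_z$ is {\it admissible} if
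\begin{enumerate}
\item[(A1)] for all $z_0$, $k\ge1$, and $\omega\in\ext^kE_{z_0}$, the function $z\mapsto\mu_z(\omega)$ is subharmonic (possibly $\equiv-\infty$) near $z_0$;
\item[(A2)] $\mu_z(\ell)\le\frac12$ for all $z$ and all $\ell\in E_z$;
\item[(A3)] for each fold $\Sigma$, $\limsup\mu_z(e_\Sigma)\le-\frac12$ as $z\to\Sigma$ within $D_{\Sigma^+}\cap D_{\Sigma^-}$.
\end{enumerate}
\end{definition}

One should think of $\delta^{-\mu_z(\ell)}$ as a possible size, at unit power, of the combination $\ell$ of the reflected fields. Then (A2) is the energy estimate and (A3) is the transmission condition.

\begin{theorem}\label{thm3}
Every folded medium has a largest admissible family $\nu$. The function
\begin{equation}\label{def-Phi}
\Phi(x)=\max\big\{-\tfrac12,\ \nu_x(\rho_x)\big\}
\end{equation}
is continuous and subharmonic in $\Omega_0$, and assertions i) and ii) of Theorem~\ref{thm1} hold for it.
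\end{theorem}

The first two subsections below contain the analytic and the algebraic lemmas. The third contains the proof.

\subsection{Some useful lemmas}

Fix $R$ with $T\subset B_R$. For each fold, fix a thin collar $U_\Sigma\subset D_{\Sigma^+}\cap D_{\Sigma^-}$ bounded by $\Sigma$ and another smooth curve. We take the collars of the boundary curves of any one sheet to be disjoint. Let $d_\Sigma$ be the harmonic function in $U_\Sigma$ equal to $0$ on $\Sigma$ and to $1$ on the other curve, and set $U_\Sigma^\eps=\{d_\Sigma<\eps\}$.

\begin{lemma}\label{lem-collar}
Let $0<\eps<1$, and let $h$ be holomorphic in $U_\Sigma$ with $\|h\|_{L^2(U_\Sigma)}\le\delta^{-1/2}$ and $\|h\|_{H^{-1/2}(\Sigma)}\le\delta^{1/2}$. Then $|h|\le C\delta^{1/2-\eps}$ on each compact subset of $U_\Sigma^\eps$.
\end{lemma}

\noindent{\bf Proof.} After a conformal map, $U_\Sigma=\{1<|z|<\lambda\}$ and $U_\Sigma^\eps=\{1<|z|<\lambda^\eps\}$. The Laurent coefficients of $h$ are bounded by $C(1+|k|)^{1/2}\min\{\delta^{1/2},\delta^{-1/2}\lambda^{-k}\}$. The minimum is at most $\delta^{1/2-\eps}\lambda^{-\eps k}$ for $k\ge0$, and at most $\delta^{1/2}$ for $k<0$. It remains to sum the series. \hfill$\Box$

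\medskip
Let $\cH$ be the space of tuples $g=(g_v)$ with $g_v$ holomorphic and square integrable in $D_v\cap B_R$. Such functions have traces in $H^{-1/2}$ on the folds. Define
$$
\|g\|_\delta^2=\delta\sum_v\|g_v\|_{L^2(D_v\cap B_R)}^2+\delta^{-1}\sum_\Sigma\|e_\Sigma\cdot g\|_{H^{-1/2}(\Sigma)}^2,
\qquad
N_z(\ell)=\sup_{\|g\|_\delta\le1}|\ell\cdot g(z)| .
$$
Then $N_z$ is a Hermitian norm on $E_z$, which depends on $\delta$. Constant tuples and interior estimates give
\begin{equation}\label{N-bounds}
C^{-1}\delta^{1/2}|\ell|\le N_z(\ell)\le C\delta^{-1/2}|\ell|,
\end{equation}
uniformly for $\ell\in E_{z_0}$ and $z$ near $z_0$.

Given $\eps$ and a finite set $Z$, we choose smooth functions $\chi_v$ supported in $D_v$ as follows. In $U_\Sigma$, both $\chi_{\Sigma^+}$ and $\chi_{\Sigma^-}$ equal a function $\chi_\Sigma$ of $d_\Sigma$, which passes from $0$ to $1$ within a compact subset of $U^\eps_\Sigma$. In the rest of $D_v$, $\chi_v=1$. By making the transitions close enough to the folds, we arrange that near each $z\in Z$ we have $\chi_v=1$ for $v\in V(z)$ and $\chi_v=0$ otherwise. For any functions $h_v$,
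\begin{equation}\label{chi}
\sum_v\sigma_vh_v\nabla\chi_v=\sum_\Sigma(e_\Sigma\cdot h)\nabla\chi_\Sigma .
\end{equation}

The duality is expressed by
$$
Q_z=\sum_{v\in V(z)}\sigma_v\,e_v\otimes e_v-\tau_z\otimes\tau_z,\qquad \langle\ell,\ell'\rangle=\sum_v\sigma_v\ell_v\ell'_v .
$$
As a bilinear form, $Q_z$ annihilates the vector $(1,\dots,1)$, so $Q_z\in E_z\otimes E_z$. For $\ell\in E_z$ and $x\in\Omega_0$, one checks that
\begin{equation}\label{Q-id}
Q_z\big(\xi,(\sigma_v\ell_v)_v\big)=\ell\cdot\xi,\qquad Q_x(\xi,e_0)=\rho_x\cdot\xi,\qquad \langle\ell,\rho_x\rangle=\ell_0\ \ (\ell\in E_x).
\end{equation}

\begin{lemma}\label{lem-pair}
For $z_0\in B_R$ and $0<\eps<1$, there is a neighborhood $O$ of $z_0$ such that
$$
|Q_{z_0}(g(y),g'(z))|\le C\delta^{-\eps}\|g\|_\delta\|g'\|_\delta\qquad\mbox{for }y,z\in O\mbox{ and }g,g'\in\cH .
$$
\end{lemma}

\noindent{\bf Proof.} Assume $\|g\|_\delta=\|g'\|_\delta=1$ and take $Z=\{z_0\}$. Put $\tilde g(\zeta)=g(\zeta+y-z)$ and
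$$
q=\sum_v\sigma_v\chi_v\tilde g_vg'_v-\Big(\sum_v\sigma_v\chi_v\tilde g_v\Big)\Big(\sum_v\sigma_v\chi_vg'_v\Big).
$$
If $O$ is small, $q$ is well defined near $T$ and vanishes outside $T$; we extend it by $0$. By \eqref{chi}, $\bar\partial q$ is a sum of terms supported in $\supp\nabla\chi_\Sigma$. Each term is the product of $e_\Sigma\cdot\tilde g$ or $e_\Sigma\cdot g'$ with a factor which is $O(\delta^{-1/2})$ by interior estimates. Lemma~\ref{lem-collar} gives $|\bar\partial q|\le C\delta^{-\eps}$, so $|q|\le C\delta^{-\eps}$ by the Cauchy--Pompeiu formula. Finally, $q(z)=Q_{z_0}(g(y),g'(z))$. \hfill$\Box$

\medskip
For a function $u$ on $\mC$, let $u_v=u\circ(F|_{\Omega_v})^{-1}$, which is defined in $D_v$. We write $\partial u$, $\partial\bar u$, and $\ell\cdot u$ for $(\partial u_v)$, $(\partial\bar u_v)$, and $\sum\ell_vu_v$.

\begin{lemma}\label{lem-energy}
Let $f\in L^2$ have zero mean and support in a fixed compact set disjoint from $\Gamma$. Let $A_c$ be real, symmetric, uniformly elliptic, and equal to $A$ outside a compact subset of $\Omega_0$. If $\dive(s_\delta A_c\nabla u)=f$, then
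\begin{equation}\label{energy}
P:=\delta\int_{\Omega_-}A\nabla u\cdot\nabla\bar u=\operatorname{Im}\int f\bar u,\qquad \delta\|\nabla u\|_{L^2}^2\le C\big(P+\delta\|f\|_{L^2}^2\big).
\end{equation}
Moreover, on each fold, $e_\Sigma\cdot u=0$ and
\begin{equation}\label{jump}
\|e_\Sigma\cdot\partial u\|_{H^{-1/2}(\Sigma)}+\|e_\Sigma\cdot\partial\bar u\|_{H^{-1/2}(\Sigma)}\le C\delta\|\nabla u\|_{L^2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Multiply the equation by $\bar u$ and integrate. The imaginary part gives the identity. The real part gives $\|\nabla u\|^2\le C(P/\delta+\|f\|\,\|\nabla u\|)$, and \eqref{energy} follows. By a change of variables, the functions $u_v$ are harmonic near $\partial D_v$. On $\Sigma$, we have $u_{\Sigma^+}=u_{\Sigma^-}$ and $\partial_{\bf n}u_{\Sigma^+}=(1+i\delta)\partial_{\bf n}u_{\Sigma^-}$, with the same normal ${\bf n}$ for both sheets. The trace theorem for the normal derivative yields \eqref{jump}. \hfill$\Box$

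\medskip
The next lemma is a converse of Lemma~\ref{lem-pair}.

\begin{lemma}\label{lem-ext}
Let $z_0\in B_R$. For $\ell\in E_{z_0}$ and $z$ near $z_0$, there is $g\in\cH$ with $g_v(z)=\sigma_v\ell_v$ for all $v\in V(z)$ and $\|g\|_\delta\le CN_z(\ell)$. Consequently, for $\ell,\ell'\in E_{z_0}$ and for $y,z$ in a neighborhood of $z_0$ depending on $\eps$,
\begin{equation}\label{cont-dual}
N_y(\ell)\le C\delta^{-\eps}N_z(\ell),\qquad |\langle\ell,\ell'\rangle|\le CN_z(\ell)N_z(\ell').
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\xi\in\mC^{V(z_0)}$. We place a dipole of strength $\xi_v$ at $z$ on each sheet. Let $\phi$ be a real radial cutoff centered at $z$, equal to $1$ near $z$, and supported in a small disk inside all $D_v$ with $v\in V(z_0)$. Set $p=\phi/(\zeta-z)$, and let $h$ be the smooth function equal to $\Delta p$ away from $z$. It is a real radial function divided by $\zeta-z$, so it has zero mean. By Green's formula, $\int hH=4\pi\,\partial H(z)$ for harmonic $H$.

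Let $\tilde u$ be the solution in the medium $s_\delta A$ whose source is such that $\Delta\tilde u_v=-\xi_vh$, and set $u_v=\tilde u_v+\xi_vp$. Then $u_v-\xi_v/(\zeta-z)$ is harmonic in $D_v$. Hence both tuples
$$
g=-(\zeta-z)^2\partial u,\qquad g^*=\partial\bar u
$$
extend holomorphically across $z$, and $g(z)=\xi$. With $M=\delta^{1/2}(\|\nabla\tilde u\|_{L^2}+|\xi|)$, estimate \eqref{jump} gives $\|g\|_\delta+\|g^*\|_\delta\le CM$.

Since $\tilde u_v-\xi_v(1-\phi)/(\zeta-z)$ is harmonic, we have $\int h\,\overline{\tilde u_v}=4\pi g^*_v(z)+\kappa\bar\xi_v$ with a real constant $\kappa$. On $\Omega_v$ we have $s_\delta=\sigma_v+O(\delta)$, and $|g^*_v(z)|\le C\delta^{-1/2}M$ for $v\in V(z_0)$. Therefore \eqref{energy} gives
\begin{equation}\label{dipole}
M^2\le C\Big|\sum_v\sigma_v\xi_vg_v^*(z)\Big|+C\delta^{1/2}|\xi|M .
\end{equation}
For $\xi_v=\sigma_v\ell_v$, the sum is $\ell\cdot g^*(z)$, which is bounded by $CN_z(\ell)M$. Thus $M\le CN_z(\ell)$ by \eqref{N-bounds}, and the first assertion is proved.

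For every $g'\in\cH$, we have $\ell\cdot g'(y)=Q_{z_0}(g'(y),g(z))$ by \eqref{Q-id}. So Lemma~\ref{lem-pair} gives the first inequality in \eqref{cont-dual}. The second follows from $\langle\ell,\ell'\rangle=\ell'\cdot g(z)$. \hfill$\Box$

\subsection{A maximum principle for filtrations}

The directions in which $N_z$ is small depend a priori on $\delta$. To follow them, we enlarge the field of scalars.

By a {\it valued field} we mean a field $\mK\supset\mC$ with a map $\deg:\mK\to[-\infty,\infty)$ which is finite off $0$, vanishes on $\mC\setminus\{0\}$, and satisfies
$$
\deg0=-\infty,\qquad\deg(ab)=\deg a+\deg b,\qquad \deg(a+b)\le\max\{\deg a,\deg b\}.
$$
A filtration on a finite dimensional $\mK$-space is a function of the form
$$
\mu\Big(\sum a_i\ell_i\Big)=\max_i\big(\deg a_i+\mu(\ell_i)\big)
$$
for some basis $(\ell_i)$, again called adapted. For $\mK=\mC$ this is the previous notion. Adapted bases and their products define filtrations on tensor products, on exterior powers, and on extensions of scalars. These do not depend on the bases. For instance, $(\mu\otimes\mu')(Q)$ is the minimum of $\max_i(\mu(\ell_i)+\mu'(\ell'_i))$ over all decompositions $Q=\sum\ell_i\otimes\ell_i'$.

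A family of filtrations on the spaces $E_z\otimes\mK$ is {\it admissible over} $\mK$ if (A1) holds for all $\omega\in\ext^kE_{z_0}\otimes\mK$, (A2) holds for complex vectors $\ell$, and (A3) holds.

\begin{lemma}\label{lem-field}
Two valued fields $\mK_1$ and $\mK_2$ embed in a valued field $\mL$ with the following properties. Admissible families over $\mK_1$ or $\mK_2$ remain admissible over $\mL$. If $\mu$ is a filtration over $\mK_1$, the vectors $\omega_j$ are defined over $\mK_1$, and the $b_j\in\mK_2$ form a basis of their complex span adapted to $\deg$, then
\begin{equation}\label{scalars}
\mu\Big(\sum_jb_j\omega_j\Big)=\max_j\big(\deg b_j+\mu(\omega_j)\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Give $\mK_1\otimes_\mC\mK_2$ the tensor product filtration. Then $\deg\sum a_j\otimes b_j=\max_j(\deg a_j+\deg b_j)$ for adapted $(b_j)$. The degree is additive on products, see \cite[Theorem 9]{BY}. Indeed, the associated graded ring is the tensor product of the graded rings of $\mK_1$ and $\mK_2$, and a tensor product of integral domains over the algebraically closed field $\mC$ is an integral domain.

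Let $\mL$ be the field of fractions. Expanding the $\omega_j$ in an adapted basis gives \eqref{scalars}. After clearing denominators, every $\omega\in\ext^kE_{z_0}\otimes\mL$ has the form $\sum b_j\omega_j$. So $\mu_z(\omega)$ is a maximum of finitely many subharmonic functions. The roles of $\mK_1$ and $\mK_2$ are symmetric. \hfill$\Box$

\begin{lemma}\label{lem-max}
If $\mu$ and $\mu'$ are admissible over the same valued field, then
$$
t(z):=(\mu_z\otimes\mu'_z)(Q_z)\le0\qquad\mbox{for all }z .
$$
\end{lemma}

\noindent{\bf Proof.} Write $\|\cdot\|_z$ for $\mu_z\otimes\mu_z'$, and fix $z_0$. We first claim that
\begin{equation}\label{folds}
\limsup_{z\to z_0}\|Q_z-Q_{z_0}\|_z\le0 .
\end{equation}
Choose $v_0\in V(z_0)$. The formula for $Q_z$ remains true if each $e_v$ is replaced by $e_v'=e_v-e_{v_0}\in E_z$. For $z$ near $z_0$, the set $V(z)\setminus V(z_0)$ consists of pairs $\Sigma^\pm$ with $z_0\in\Sigma$, and
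$$
e'_{\Sigma^+}\otimes e'_{\Sigma^+}-e'_{\Sigma^-}\otimes e'_{\Sigma^-}=e_\Sigma\otimes e'_{\Sigma^+}+e'_{\Sigma^-}\otimes e_\Sigma .
$$
Also $\tau_z-\tau_{z_0}$ is the sum of these $e_\Sigma$. Thus $Q_z-Q_{z_0}$ is a sum of terms $e_\Sigma\otimes\ell$ and $\ell\otimes e_\Sigma$ with $\ell\in E_z$, and \eqref{folds} follows from (A2) and (A3).

Write $Q_{z_0}$ as a matrix in adapted bases at $z_0$. Perform Gaussian elimination, always pivoting on a term of largest value. This preserves adapted bases and gives
$$
Q_{z_0}=\sum_i\ell_i\otimes\ell_i',\qquad t_i:=\mu_{z_0}(\ell_i)+\mu'_{z_0}(\ell_i'),\qquad t(z_0)=t_1\ge t_2\ge\cdots,
$$
where the $\ell_i$ with $t_i>-\infty$ are part of an adapted basis, and so are the corresponding $\ell'_i$. The functions $\mu_z(\ell_i)$ and $\mu'_z(\ell'_i)$ are upper semicontinuous by (A1). With \eqref{folds}, this shows that $\max\{t,0\}$ is upper semicontinuous. It vanishes outside $T$.

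Suppose that its maximum $t_*$ is positive, and let it be attained at $z_0$. Let $k$ be the number of indices with $t_i=t_*$, and put $Q'=\sum_{i\le k}\ell_i\otimes\ell_i'$. By upper semicontinuity and \eqref{folds}, there is $t'<t_*$ such that $\|Q_z-Q'\|_z\le t'$ near $z_0$. The function
$$
\psi(z)=\frac1k\Big(\mu_z(\ell_1\wedge\dots\wedge\ell_k)+\mu_z'(\ell'_1\wedge\dots\wedge\ell'_k)\Big)
$$
is subharmonic near $z_0$, and $\psi(z_0)=t_*$. In adapted bases at $z$, the $k\times k$ minors of $Q'$ are the products of the coordinates of these two $k$-vectors. Expanding the minors gives $\psi(z)\le\|Q'\|_z$. Hence, near $z_0$,
$$
\psi(z)\le\max\{t(z),t'\}\le t_* .
$$
By the strong maximum principle, $\psi\equiv t_*$ near $z_0$, and therefore $t\equiv t_*$ near $z_0$. The nonempty compact set $\{t=t_*\}$ is thus open in $\mC$, a contradiction. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm3}}

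\noindent{\it Step 1: a limit of the norms.} Take a sequence $\delta_j\to0$ and a free ultrafilter $\mathcal U$ on $\mathbb N$. For a complex sequence $a=(a_j)$, set $\deg a=\lim_{\mathcal U}\ln|a_j|/|\ln\delta_j|$. The sequences with $\deg a<\infty$, modulo those with $\deg a=-\infty$, form a valued field $\mK$ (Robinson's asymptotic field). An element $\ell$ of $E_z\otimes\mK$ is represented by a sequence $(\ell^j)$ in $E_z$. Define
$$
\nu_z(\ell)=\lim_{\mathcal U}\frac{\ln N_z(\ell^j)}{|\ln\delta_j|},\qquad N_z\mbox{ taken with }\delta=\delta_j .
$$
This is well defined by \eqref{N-bounds}. For each $j$, choose a Euclidean orthonormal basis of $E_z$ which is orthogonal for $N_z$. These bases give an adapted basis over $\mK$. So $\nu_z$ is a filtration, and its exterior powers are obtained in the same way from the exterior powers of $N_z$.

For $\omega\in\ext^kE_{z_0}$, the number $N_z(\omega)$ is the norm of a vector of the Hilbert space $\ext^k\cH^*$ which depends holomorphically on $z$. Hence $\ln N_z(\omega)$ is subharmonic on a fixed neighborhood of $z_0$. By the first inequality in \eqref{cont-dual} and a finite covering, the limit along $\mathcal U$ is locally uniform. Thus $\nu_z(\omega)$ is continuous and subharmonic near $z_0$ for every nonzero $\omega\in\ext^kE_{z_0}\otimes\mK$. Property (A2) follows from \eqref{N-bounds}, and (A3) from Lemma~\ref{lem-collar}. So $\nu$ is admissible over $\mK$. By \eqref{cont-dual},
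\begin{equation}\label{large}
\deg\langle\ell,\ell'\rangle\le\nu_z(\ell)+\nu_z(\ell') .
\end{equation}
This inequality persists after an extension of scalars, since it suffices to check it on an adapted basis.

\medskip
\noindent{\it Step 2: the limit is the largest admissible family.} Let $\mu$ be admissible over some valued field. Extend $\mu$ and $\nu$ to the field $\mL$ of Lemma~\ref{lem-field}. By Lemma~\ref{lem-max} and \eqref{Q-id},
\begin{equation}\label{expand}
Q_z=\sum_i\ell_i\otimes\ell_i'\ \mbox{ with }\ \mu_z(\ell_i)+\nu_z(\ell_i')\le0,\qquad\mbox{and}\qquad \ell=\sum_i\langle\ell'_i,\ell\rangle\,\ell_i\ \mbox{ for all }\ell .
\end{equation}
Together with \eqref{large}, this gives $\mu_z(\ell)\le\nu_z(\ell)$.

Now take for $\mu$ the family $\nu$ itself, over another copy of $\mK$. By symmetry, the two extensions of $\nu$ to $\mL$ coincide. Any $\ell\in E_z\otimes\mK$ can be written as $\sum b_j\ell_j$ with $\ell_j\in E_z$ and $(b_j)$ adapted. Place the $b_j$ in the second copy of $\mK$ and evaluate both extensions. By \eqref{scalars}, we obtain
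$$
\nu_z(\ell)=\max_j\big(\deg b_j+\nu_z(\ell_j)\big).
$$
So $\nu_z$ is the extension of its restriction to $E_z$. The same is then true of its exterior powers, and the restriction is admissible over $\mC$. We still call it $\nu$. We have shown that it dominates every admissible family. In particular, it depends on neither $(\delta_j)$, $\mathcal U$, nor $R$, and therefore
\begin{equation}\label{limit}
\lim_{\delta\to0}\frac{\ln N_z(\ell)}{|\ln\delta|}=\nu_z(\ell)\qquad\mbox{for }\ell\in E_z .
\end{equation}

We record two consequences. First,
\begin{equation}\label{dual-vector}
\mbox{if }\Phi(x)>0,\mbox{ there is a real }\ell\in E_x\mbox{ with }\ell_0=1\mbox{ and }\nu_x(\ell)\le-\Phi(x).
\end{equation}
Indeed, use \eqref{expand} over $\mC$ with $\mu=\nu$, and expand $\rho_x$. Some index $i$ has $\langle\ell_i',\rho_x\rangle\ne0$ and $\nu_x(\ell_i)\ge\Phi(x)$. By \eqref{Q-id}, a multiple of $\ell_i'$ has the required properties, except for being real. The family $\ell\mapsto\nu_z(\bar\ell)$ is admissible, so it equals $\nu$, and we may take the real part.

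Second, let $\ell(z)\in E_z$ be defined in an open set. Assume that, for $z$ near any $z_0$, the difference $\ell(z)-\ell(z_0)$ is a combination of vectors $e_\Sigma$ with $z_0\in\Sigma$ and $z\in U_\Sigma$. Then
\begin{equation}\label{bracket}
[\ell](z):=\max\big\{-\tfrac12,\ \nu_z(\ell(z))\big\}\quad\mbox{is continuous and subharmonic}.
\end{equation}
Indeed, by (A3), $[\ell](z)$ differs from $\max\{-\frac12,\nu_z(\ell(z_0))\}$ by $o(1)$ as $z\to z_0$. The two functions agree near $z_0$ if $[\ell](z_0)>-\frac12$. If $[\ell](z_0)=-\frac12$, the mean value inequality at $z_0$ is trivial. In particular, $\Phi=[\rho]$ is continuous and subharmonic.

\medskip
\noindent{\it Step 3: the power.} Let $x\in\Omega_0\cap B_R$. Use the dipole solution from the proof of Lemma~\ref{lem-ext}, with $z=x$ and $\xi=e_0$. The function $\sum\sigma_v\chi_vg_v^*$ is smooth in $\mC$ and tends to $0$ at infinity. By \eqref{chi} and Lemma~\ref{lem-collar}, its $\bar\partial$ derivative is $O(\delta^{1/2-\eps}M)$. Hence $|\tau_x\cdot g^*(x)|\le C\delta^{1/2-\eps}M$. Since $e_0=\rho_x+\tau_x$, estimate \eqref{dipole} gives
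$$
M\le C\big(N_x(\rho_x)+\delta^{1/2-\eps}\big).
$$
The same holds when $-1-i\delta$ is replaced by $-1+i\delta$. The field $u$ of the real dipole is a combination of the first solution and the conjugate of the second. So $P_\delta(x)^{1/2}$ obeys the same bound.

Conversely, apply Lemma~\ref{lem-energy} to $u$ minus its cut off singular part. It shows that $g=-(\zeta-x)^2\partial u$ lies in $\cH$, with $\|g\|_\delta^2\le C(P_\delta(x)+\delta)$. Since $g(x)=\frac\beta2e_0$, Lemma~\ref{lem-pair} and \eqref{Q-id} give
$$
N_x(\rho_x)\le C\delta^{-\eps}\big(P_\delta(x)+\delta\big)^{1/2}.
$$
Assertion i) now follows from \eqref{limit}.

\medskip
\noindent{\it Step 4: estimates around the objects.} Fix $\eps>0$ with $\gamma+3\eps<\min_i|\Phi(x_i)|$. Choose the collars of $\partial\Omega_0$ away from the $x_i$, and choose the $\chi_v$ for $Z=\{x_1,\dots,x_n\}$. Let $\ell^i=\rho_{x_i}$ if $\Phi(x_i)<0$, and let $\ell^i$ be given by \eqref{dual-vector} if $\Phi(x_i)>0$. In both cases, $\ell^i$ is real and $\nu_{x_i}(\ell^i)\le-|\Phi(x_i)|$.

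Take $\eta<1$ so small that the disks $B(x_i,2\eta)$ are disjoint, lie in $\Omega_0\cap B_R$, and avoid those collars, and that the $\chi_v$ are constant on them. By \eqref{cont-dual} and \eqref{limit}, we may also assume that
\begin{equation}\label{small}
N_y(\ell^i)\le C\delta^{\gamma+\eps}\qquad\mbox{for }y\in B(x_i,2\eta).
\end{equation}
Set $\Lambda=(2R+1)^n$. Choose $\theta>0$, and then $r_0<\eta/8$, so that
$$
\big(\Lambda(2/\eta)^n\big)^\theta\le e^\eps,\qquad(2\Lambda r_0)^\theta\le e^{-1}.
$$
Write $u=u_\delta$, $M=\delta^{1/2}(\|\nabla u\|_{L^2}+\|f\|_{L^2})$, and $Z_i=\ell^i\cdot u$. We claim that
\begin{equation}\label{ring}
|\nabla Z_i|\le C\delta^\gamma M\qquad\mbox{on the ring }\eta/2\le|\zeta-x_i|\le\eta .
\end{equation}

Let $g$ be $\partial u$ or $\partial\bar u$. Its components are holomorphic in $D_v\cap B_R$, except for $g_0$ on $\overline\cC$. To remove this singularity, put
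$$
\Pi(\zeta)=\prod_i(\zeta-x_i)^k,\qquad k=\lceil\theta|\ln\delta|\rceil .
$$
Let $p_i$ be the part with negative powers of the Laurent series of $\Pi g_0$ in $r_0<|\zeta-x_i|<2\eta$. On the circle $|\zeta-x_i|=2r_0$, we have
$$
|\Pi g_0|\le C(2\Lambda r_0)^k\delta^{-1/2}M\le C\delta^{1/2}M .
$$
Hence $|p_i|\le C\delta^{1/2}M$ outside $B(x_i,3r_0)$. Define $\tilde g_0=\Pi g_0-\sum_ip_i$, which extends holomorphically across $\overline\cC$, and $\tilde g_v=\Pi g_v$ for $v\ne0$. We have $\|\Pi\|_{C^1(B_R)}\le C\Lambda^k$. Using \eqref{jump}, and the maximum principle in $B(x_i,3r_0)$, we get $\|\tilde g\|_\delta\le C\Lambda^kM$. On the ring, \eqref{small} then gives
$$
(\eta/2)^{nk}\,|\ell^i\cdot g|\le|\Pi|\,|\ell^i\cdot g|\le C\Lambda^k\delta^{\gamma+\eps}M+C\delta^{1/2}M .
$$
By the choice of $\theta$, this proves \eqref{ring}.

\medskip
\noindent{\it Step 5: removing the localized resonance.} Set $U=\sum_v\sigma_v\chi_vu_v$. It equals $u$ outside $T$. By \eqref{chi}, away from $\overline\cC$,
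$$
\Delta U=f+\sum_\Sigma\big(2\nabla\chi_\Sigma\cdot\nabla+\Delta\chi_\Sigma\big)(e_\Sigma\cdot u).
$$
By \eqref{jump} and Lemma~\ref{lem-collar}, $|\nabla(e_\Sigma\cdot u)|\le C\delta^{1/2-\eps}M$ on compact subsets of $U^\eps_\Sigma$. The same bound holds for $e_\Sigma\cdot u$ itself. Indeed, this function is harmonic and vanishes on $\Sigma$, so its mean on $\{d_\Sigma=s\}$ in conformal coordinates is proportional to $s$, with a slope controlled by the gradient. The sum above is therefore $O(\delta^\gamma M)$.

In $B(x_i,2\eta)$, we have $U=\tau_{x_i}\cdot u$, and the functions $u_v$ with $v\in V(x_i)\setminus\{0\}$ are harmonic. There are two cases.

If $\Phi(x_i)<0$, then $U=u_0-Z_i$ and $Z_i$ is harmonic in this disk. So \eqref{ring} holds in all of $B(x_i,\eta)$, and there
$$
\dive(A_c\nabla U)=-\dive\big((A_c-I)\nabla Z_i\big).
$$

If $\Phi(x_i)>0$, then $U-Z_i$ is harmonic in this disk, because $\ell^i_0=1$. Let $z_i$ be the value of $Z_i$ at a point of the ring. Let $\phi_i$ be a cutoff supported in $B(x_i,\eta)$ and equal to $1$ on $B(x_i,\eta/2)$. By \eqref{ring}, $\Delta\big(U-\phi_i(Z_i-z_i)\big)=O(\delta^\gamma M)$ in the disk.

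Thus $W=U-\sum_{\Phi(x_i)>0}\phi_i(Z_i-z_i)$ equals $u$ outside $B_R$ and satisfies
$$
\dive(\hat A\nabla W)=f+h_1+\dive h_2,\qquad \|h_1\|_{L^2}+\|h_2\|_{L^2}\le C\delta^\gamma M,
$$
with $h_1$ and $h_2$ supported in $B_R$. Since $\hat A$ is elliptic, it follows that
\begin{equation}\label{W}
\|\nabla W-\nabla\hat u\|_{L^2(\mR^2)}\le C\delta^\gamma M .
\end{equation}
The number $\int f\,\overline{\hat u}=-\int\hat A\nabla\hat u\cdot\nabla\overline{\hat u}$ is real. Hence $\operatorname{Im}\int f\bar u=\operatorname{Im}\int f\,\overline{(W-\hat u)}$, and \eqref{energy} gives
$$
M^2\le C\delta^\gamma M\|f\|_{L^2}+C\delta\|f\|_{L^2}^2 .
$$
As $\gamma<1/2$, we get $M\le C\delta^\gamma\|f\|_{L^2}$. Inserting this into \eqref{W} yields \eqref{main-est}. \hfill$\Box$

\section{Cooperation and combat of lenses}\label{sect-lenses}

\subsection{Proofs of Theorem~\ref{thm1} and of Theorem~\ref{thm2} i) and ii)}

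\noindent{\bf Proof of Theorem~\ref{thm1}.} Let $F$ be the Kelvin transform with respect to $\partial S_j$ in the $j$-th shell, and the dilation $z\mapsto c_j+(r_{3,j}/r_{1,j})(z-c_j)$ in the $j$-th core. These maps are anticonformal and conformal, so $A=I$ and the medium is folded. Theorem~\ref{thm3} applies. \hfill$\Box$

\medskip
The sheets are $D_0=\Omega_0$, $D_{j^-}=T_j\setminus\overline{S_j}$, and $D_{j^+}=T_j$. The folds are the circles $\partial S_j$ and $\partial T_j$. Define
\begin{gather*}
w_j=e_{j^-}-e_{j^+}\ \mbox{ in }T_j\setminus\overline{S_j},\qquad w_j=0\ \mbox{ outside }T_j,\\
a_j=e_0-e_{j^-}\ \mbox{ in }\Omega_0\cap T_j,\qquad b_j=e_{j^+}-\tau_z\ \mbox{ in }T_j .
\end{gather*}
Property \eqref{bracket} applies to these, and
\begin{equation}\label{relations}
\rho=\sum_jw_j\ \mbox{ in }\Omega_0,\qquad a_k+b_k=\sum_{j\ne k}w_j\ \mbox{ in }\Omega_0\cap T_k .
\end{equation}
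We shall also use the functions
$$
h_j(z)=\delta^{-1/2}\Big(\frac{r_{2,j}}{z-c_j}\Big)^{n_j},\qquad n_j=\Big\lceil\frac{|\ln\delta|}{\ln(r_{3,j}/r_{2,j})}\Big\rceil .
$$
They satisfy $|h_j|\le\delta^{-\Phi_j}$ outside $S_j$, and $|h_j|\ge C^{-1}\delta^{-\Phi_j}$ in $T_j\setminus S_j$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2} i).} The subharmonic function $[w_j]$ is at most $\frac12$, and it equals $-\frac12$ outside $T_j$. Hence $[w_j]\le\Phi_j$, and by \eqref{relations},
\begin{equation}\label{upper}
\Phi\le\max_j[w_j]\le\max_j\Phi_j .
\end{equation}

Under the stated condition, we show that $\Phi\ge\Phi_1$; the other indices are treated in the same way. For $k\ne1$, take $p\in[c_1,c_k]\setminus(S_1\cup S_k)$ with $\Phi_1(p)+\Phi_k(p)\le0$, and let $r=|p-c_k|$. Moving $p$ towards $c_k$ if necessary, we may assume that $r\le r_{3,k}$. On $\overline{B(c_k,r)}$,
$$
|h_1|\le\delta^{-\Phi_1(p)}\le\delta^{\Phi_k(p)}\le C\delta^{1/2}(r/r_{2,k})^{n_k}.
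$$
Let $q_k$ be the Taylor polynomial of $h_1$ at $c_k$ of degree $n_k-1$. By Parseval's identity,
$$
\|q_k\|_{L^2(\partial T_k)}\le C\delta^{-1/2},\qquad\|h_1-q_k\|_{L^2(\partial S_k)}\le C\delta^{1/2}.
$$
So the tuple given by $g_0=g_{1^-}=h_1$, $g_{1^+}=0$, and $g_{k^\pm}=q_k$ has $\|g\|_\delta\le C$. For $x\in\Omega_0\cap T_1$, we have $\rho_x\cdot g(x)=h_1(x)$, and \eqref{limit} gives $\Phi(x)\ge\Phi_1(x)$. Outside $T_1$, this inequality is trivial.

If $K_j\cap K_k=\emptyset$, the segment $[c_j,c_k]$ contains a point outside both disks, and there $\Phi_j,\Phi_k\le0$. \hfill$\Box$

\medskip
The mechanism of the combat is contained in the following lemma.

\begin{lemma}\label{lem-combat}
Let $p\in[c_1,c_2]\cap\Omega_0$ be a critical point of $\Phi_1+\Phi_2$ with $t:=\Phi_1(p)+\Phi_2(p)>0$, and set $D=B(c_2,|p-c_2|)$. Assume that, for $j\ge3$, the disk $\overline{S_j}$ does not meet $\overline D$, that $\Phi_j\le\Phi_1(p)$ on $\partial D$, and that $\Phi_j(p)<\Phi_1(p)$. Then $[w_1]<\Phi_1$ throughout $T_1\setminus\overline{S_1}$.
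\end{lemma}

\noindent{\bf Proof.} Since $t>0$, we have $p\in T_1\cap T_2$, and so $\partial D\subset\Omega_0\cap T_2$. Set
$$
\alpha=[a_2]+\Phi_2,\qquad\beta=[b_2]+\Phi_2,\qquad y=\max_{j\ne2}\Phi_j+\Phi_2 .
$$
The function $\alpha$ is subharmonic in $\Omega_0\cap T_2$, and $\beta$ is subharmonic in $T_2\setminus\overline{S_2}$. By \eqref{relations},
\begin{equation}\label{tropical}
\alpha\le\max\{\beta,y\},\qquad\beta\le\max\{\alpha,y\}\qquad\mbox{in }\Omega_0\cap T_2 .
\end{equation}
By (A3) and (A2), $\limsup\alpha\le0$ at $\partial S_2$ and $\limsup\beta\le0$ at $\partial T_2$.

Consider the function equal to $\max\{\alpha,t\}$ in $D\setminus\overline{S_2}$ and to $\max\{\beta,t\}$ in $T_2\setminus D$. Since $y\le t$ on $\partial D$, it is continuous by \eqref{tropical}. Near a point of $\partial D$ where it exceeds $t$, we have $\alpha=\beta$. Hence it is subharmonic, and by the maximum principle it is identically $t$. Comparison with radial harmonic functions now gives $\kappa>0$ such that
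$$
\alpha\le t-\kappa\dist(\cdot,\partial D)\ \mbox{ in }D\setminus\overline{S_2},\qquad \beta\le t-\kappa\dist(\cdot,\partial D)\ \mbox{ in }T_2\setminus D .
$$
Near the critical point $p$, we have $y=\Phi_1+\Phi_2\le t+C|z-p|^2$. By \eqref{tropical}, both $\alpha$ and $\beta$ are at most $t+C|z-p|^2$ on either side of $\partial D$. Their means on a small circle $\partial B(p,r)$ are therefore at most $t-\kappa'r+Cr^2<t$, for some $\kappa'>0$. So $\alpha(p)<t$ and $\beta(p)<t$.

Since $w_1=a_2+b_2-\sum_{j\ge3}w_j$, it follows that $[w_1](p)<\Phi_1(p)$. The strong maximum principle applied to $[w_1]-\Phi_1$ completes the proof. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2} ii).} By i), it remains to consider the case where two of the disks $K_j$ overlap. Let $c_1,c_2$ be a closest pair of centers, $d$ their distance, and $p$ their midpoint. Then $\Phi_1(p)=\Phi_2(p)>0$. The other centers are at distance at least $d$ from $c_1$ and $c_2$, and hence at distance more than $d/2$ from $p$. So Lemma~\ref{lem-combat} applies, also with the indices $1$ and $2$ exchanged. By \eqref{upper}, $\Phi(p)<\Phi_1(p)$. \hfill$\Box$

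\subsection{The combat of two identical lenses: proof of Theorem~\ref{thm2} iii)}

In the annulus $T_1\setminus\overline{S_1}$, the function $\Phi_1-\varphi_1$ is the least nonnegative superharmonic function which majorizes $\Phi_1$ on the segment $L\cap\overline{K_1}$. This is a classical thin obstacle problem, see e.g.\ \cite{AG} for reduced functions. Every point of a segment is regular. Hence $\Phi_1-\varphi_1$ is a continuous Green potential, harmonic off the contact set $L_0=L\cap\{\varphi_1=0\}$. It is positive, since $\Phi_1>0$ at the midpoint of $[c_1,c_2]$. So the last assertions of iii) follow from the formula for $\Phi$, which we now prove.

Extend $\varphi_j$ by $\frac12$ to $\overline{S_j}$. Let $z^*$ be the mirror image of $z$ in $L$, so that $\varphi_2(z)=\varphi_1(z^*)$. Note that $\varphi_1$ is subharmonic in $\mC\setminus\overline{S_1}$ and that $-\varphi_2$ is subharmonic in $T_2\setminus L_0$. Let $H_j$ be the closed half plane bounded by $L$ which contains $c_j$.

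Let $Y$ be a complex plane with basis $(w,b)$, and put $a=w-b$. Define a filtration $\lambda_z$ on $Y$ by taking the adapted basis
$$
(w,b)\ \mbox{ for }z\in H_1,\qquad(w,a)\ \mbox{ for }z\in H_2,\qquad\mbox{with the values }\big(\varphi_1(z),-\varphi_2(z)\big).
$$
The two definitions agree whenever $\varphi_1(z)\le-\varphi_2(z)$, and in particular on $L$. Define a linear map $J$ by
$$
Je_0=Je_{1^-}=w,\qquad Je_{1^+}=0,\qquad Je_{2^\pm}=b .
$$
We claim that $\mu_z=\lambda_z\circ J$ is admissible.

Property (A2) is clear. On the folds $\partial S_1$, $\partial T_1$, $\partial S_2$, $\partial T_2$, the vectors $Je_\Sigma$ are $0$, $-w$, $a$, $0$ respectively. Since $\varphi_1=-\frac12$ on $\partial T_1$ and $\varphi_2=\frac12$ on $\partial S_2$, (A3) holds.

We turn to (A1). If $z_0\in\overline{S_1}$, then $JE_{z_0}$ does not involve $w$. If $z_0\notin T_2$, then it does not involve $b$. Near a point of $L\setminus L_0$, we have $\varphi_1<-\varphi_2$, so the basis $(w,b)$ is adapted on both sides of $L$. Thus, near every $z_0\notin L_0$, there is a fixed adapted basis whose relevant values are subharmonic.

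It remains to check the mean value inequality at $z_0\in L_0$, where all nonzero vectors have the value $0$. For $z\in H_1$,
$$
\lambda_z(a)+\lambda_{z^*}(a)\ge\varphi_1(z)-\varphi_2(z^*)=0,\qquad \lambda_z(b)+\lambda_{z^*}(b)\ge-\varphi_2(z)+\varphi_1(z^*)=0 .
$$
So $\lambda_z(a)$ and $\lambda_z(b)$ have nonnegative means on circles centered at $z_0$. If $\ell$ is a multiple of neither $a$ nor $b$, then $\lambda_z(\ell)\ge\varphi_1(z)$, and $\varphi_1$ is subharmonic. Finally, $\lambda_z(w\wedge b)=\varphi_1-\varphi_2$ is odd with respect to $L$, so its means vanish. The claim is proved.

Since $J\rho=w$ in $\Omega_0\cap T_1$, Theorem~\ref{thm3} gives $\Phi\ge\varphi_1$. By symmetry, $\Phi\ge\varphi_2$.

For the reverse inequality, let $\mu'=\lambda'\circ J'$ be the mirror family, with basis $(w',b')$. At $z\in L\cap T_1$, we have $J'\tau_z=0$, and
$$
(\mathrm{id}\otimes J')\,Q_z=a_2\otimes w'-w_1\otimes b' .
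$$
There the basis $(w',b')$ is adapted, and $\lambda'_z(b')=-\varphi_1(z)$. Lemma~\ref{lem-max}, applied to $\nu$ and $\mu'$, gives $\nu_z(w_1)\le\varphi_1(z)\le0$. Hence $[w_1]$ competes in the definition of $\varphi_1$, and $[w_1]\le\varphi_1$. Likewise $[w_2]\le\varphi_2$, and \eqref{upper} concludes the proof. \hfill$\Box$

\subsection{The cooperation of three lenses: proof of Theorem~\ref{thm2} iv)}

Take any first lens and a point $c_2\in K_1\setminus\overline{S_1}$. Choose a small third lens with $\overline{T_3}\subset K_1\setminus\overline{S_1}$, so close to $c_2\notin\overline{S_3}$ that $\Phi_3(c_2)>\Phi_1(c_2)$. Fix $0<\kappa<\Phi_1(c_2)$. For small $s>0$, define the second lens by
$$
r_{2,2}=s,\qquad r_{3,2}=s^{-\theta},\qquad\mbox{where }\frac1{1+\theta}=\frac12+\kappa .
$$
In $T_2\setminus S_2$ we then have $\Phi_2(z)=-\kappa-(\frac12+\kappa)\ln|z-c_2|/|\ln s|$.

Consider the first two lenses alone. The function $\Phi_1+\Phi_2$ has a critical point $p\in[c_1,c_2]$ with $|p-c_2|$ of order $1/|\ln s|$. Its value there tends to $\Phi_1(c_2)-\kappa>0$ as $s\to0$. For small $s$, Lemma~\ref{lem-combat} gives $[w_1]<0$ on $\partial K_1$, and also $\Phi_2<0$ there. By \eqref{upper} and continuity, this pair has $\Phi(x)<0$ for $x\in K_1$ close enough to $\partial K_1$. Such points lie outside $K_2\cup T_3$, and $\Phi_1(x)>0$.

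Now add the third lens. There are $\eta,\kappa'>0$, independent of $s$, such that $|h_1/h_3|\le C\delta^{\kappa'}$ in $B(c_2,\eta)$. Let $q$ be the Taylor polynomial of $h_1/h_3$ at $c_2$ of degree $k=\lceil\vartheta|\ln\delta|\rceil$. By Cauchy's estimates, we can fix $\vartheta>0$, independent of $s$, such that $k\le n_3$ and $|q|\le C$ on $T_3$. Then $qh_3$ is bounded at infinity. By the maximum principle,
$$
|qh_3|\le C\delta^{-1/2}\ \mbox{ outside }S_3,\qquad|qh_3|\le C\delta^{1/2}\ \mbox{ outside }T_3 .
$$
Moreover, if $s$ is small enough,
$$
|h_1-qh_3|\le C\delta^{-1/2}(s/\eta)^k\le C\delta^{1/2}\quad\mbox{ on }\overline{S_2}.
$$
Hence the tuple
$$
g_0=g_{3^-}=h_1-qh_3,\qquad g_{1^-}=g_{3^+}=h_1,\qquad g_{1^+}=g_{2^\pm}=0
$$
has $\|g\|_\delta\le C$. For $x\in(\Omega_0\cap T_1)\setminus T_3$, we have $\rho_x\cdot g(x)=h_1(x)$, so $\Phi(x)\ge\Phi_1(x)$ by \eqref{limit}. In particular, $\Phi(x)>0$ at the points considered above. \hfill$\Box$

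\begin{remark}
We make no claim about objects centered on the set $\{\Phi=0\}$, or about objects larger than the radius $r_0$ of Theorem~\ref{thm1}. The proofs rely on holomorphic functions, and the interaction of several devices at finite frequency or in three dimensions is not covered.
\end{remark}

\end{document}
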